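\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\newtheorem{pro}{Proposition}
\newtheorem{cor}[pro]{Corollary}
\newtheorem{theo}[pro]{Theorem}
\newenvironment{deff}{\par\medskip\refstepcounter{pro}\noindent{\bf Definition \thepro\ }}{\hfill$\square$\par\medskip}
\newenvironment{rem}{\par\medskip\refstepcounter{pro}\noindent{\bf Remark \thepro\ }}{\hfill$\square$\par\medskip}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1}\par\smallskip\noindent\ignorespaces}{\par\hfill$\blacksquare$\par\medskip}

\title{On the mixing time and the diameter\\ of vertex-transitive graphs}
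\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a finite vertex-transitive graph of degree $\Delta$ and diameter $D$, the lazy random walk has relaxation time $O(\Delta D^2)$. An open problem in the book of Levin, Peres and Wilmer asks whether the total variation mixing time obeys the same bound. We show that it does not: in every degree $\Delta\geq3$ there are Cayley graphs of arbitrarily large diameter whose mixing time is at least a constant times $\Delta D^2\ln D$. We also find the correct form of the bound for graphs of polynomial volume. Among transitive graphs with at most $D^A$ vertices, the best constant in front of $\Delta D^2$, as $D\to\infty$, is of order exactly $\ln A$. The examples are lamplighter graphs with dihedral lamps. We analyse them through a dual process with values in boxes, whose covering time determines the separation discrepancy. In degree three this gives a cut-off in separation at an explicit time, and a cut-off in total variation at half that time.
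\end{abstract}

\section{Introduction}

\subsection{Overview}

This paper is about how slowly a random walk can mix on a vertex-transitive graph of given degree and diameter. Let $\Gamma$ be a finite connected vertex-transitive graph with $n$ vertices, degree $\Delta$ and diameter $D$. Let $\tmix$ be the number of steps after which the lazy simple random walk is within $1/4$ of equilibrium in total variation. A path argument going back to Aldous \cite{Al} and Babai \cite{Ba} bounds the relaxation time by a constant times $\Delta D^2$, and therefore $\tmix=O(\Delta D^2\ln n)$. In their chapter of open problems, Levin, Peres and Wilmer \cite{LPW} ask whether there is a universal constant $C$ such that
\begin{equation}\label{question}
\tmix\ \leq\ C\,\Delta D^2 .
\end{equation}

Positive answers are known in two main situations. M\"unch and Salez \cite{MS} proved \eqref{question} under non-negative Ollivier curvature, which covers the Cayley graphs of abelian groups. Diaconis and Saloff-Coste \cite{DS} proved that $\tmix$ is of order $D^2$ under moderate growth. By the work of Breuillard and Tointon \cite{BT} for Cayley graphs, and of Tessera and Tointon \cite{TT} in general, moderate growth holds as soon as $n\leq D^A$, with constants depending on $A$. In the other direction, the lamplighter graph over a cycle has uniform mixing time of order $D^3$, but its total variation mixing time is of order $D^2$, see Peres and Revelle \cite{PR}. We know of no earlier counter-example to \eqref{question}.

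We show that \eqref{question} fails in every degree $\Delta\geq3$. We also determine, up to an absolute factor, how the constant must depend on $A$ when $n\leq D^A$. It follows that no volume condition weaker than a polynomial one can save \eqref{question}.

Our treatment of separation follows the study by Arnaudon, Coulibaly-Pasquier and Miclo \cite{ACM} of Brownian motion on rotationally symmetric manifolds of high dimension. They write the law of the process as a mixture of uniform laws on random balls. The pole opposite to the starting point is the last point to be covered, so the separation discrepancy is the tail of the covering time, and cut-off amounts to the concentration of this time. On spheres, and on flat tori \cite{Co}, the covering time exceeds the relaxation time by a factor of the order of the logarithm of the dimension. We build a cubic graph which behaves like a torus of dimension $k$, but in which a path can move all $k$ coordinates at once. The covering time of the dual process then carries a factor $\ln k$ that the diameter does not see.

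Two other ingredients are borrowed. The device of placing the two generators of a dihedral lamp far from each other is used by Brieussel and Zheng \cite{BZ} to prescribe the speed and the entropy of random walks on infinite groups. Our upper bound applies an inequality of Regev and Stephens-Davidowitz \cite{RS} to the scaling limits of Benjamini, Finucane and Tessera \cite{BFT}.

\subsection{Geometric framework}

Fix integers $k\geq2$ and $m\geq3$, and let
\[
K:=\langle \alpha,\beta\ \vert\ \alpha^2=\beta^2=(\alpha\beta)^m=e\rangle
\]
be the dihedral group of order $2m$. We identify $K$ with its Cayley graph. This is a cycle of length $2m$ whose edges carry the colours $\alpha$ and $\beta$ alternately. The point of this cycle opposite to $e$ is denoted $w$.

An element $\eta=(\eta_0,\dots,\eta_{k-1})$ of $K^k$ is a configuration of $k$ \textbf{lamps}. Each lamp has two switches, placed at antipodal sites of the cycle $\ZZ_{2k}$. Namely, for $0\leq i<k$, let $\sigma_i\in K^k$ have $i$-th coordinate $\alpha$ and let $\sigma_{i+k}\in K^k$ have $i$-th coordinate $\beta$, all other coordinates being $e$.

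\begin{deff}\label{graph}
The graph $\Gamma_{k,m}$ has vertex set $\ZZ_{2k}\times K^k$. The three neighbours of $(z,\eta)$ are $(z+1,\eta)$, $(z-1,\eta)$ and $(z,\eta\sigma_z)$. For $\Delta\geq3$, $\Gamma_{k,m}^\Delta$ is the Cartesian product of $\Gamma_{k,m}$ with the complete graph on $\Delta-2$ vertices. It has degree $\Delta$.
\end{deff}

These are Cayley graphs. Let $\iota$ be the automorphism of $K$ exchanging $\alpha$ and $\beta$, and put $\Phi(\eta):=(\iota(\eta_{k-1}),\eta_0,\dots,\eta_{k-2})$. Then $\Phi$ is an automorphism of $K^k$ with $\Phi^{2k}=\mathrm{id}$ and $\Phi(\sigma_z)=\sigma_{z+1}$ for all $z\in\ZZ_{2k}$. For the group law
\[
(z,\eta)(z',\eta'):=(z+z',\eta\,\Phi^z(\eta')),
\]
$\Gamma_{k,m}$ is the Cayley graph with generators $(\pm1,(e,\dots,e))$ and $(0,\sigma_0)$. For $\Gamma^\Delta_{k,m}$, take the direct product with $\ZZ_{\Delta-2}$.

Their diameter is given up to a constant by
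\begin{equation}\label{diam}
mk\ \leq\ \mathrm{diam}(\Gamma_{k,m})\ \leq\ (2m+1)k .
\end{equation}
Indeed, $mk$ switchings are needed to bring every lamp from $e$ to $w$. Conversely, let the first coordinate run through $0,1,\dots,mk-1$ modulo $2k$. Each lamp is offered the $m$ letters $\alpha,\beta,\alpha,\dots$ in this order, and every element of $K$ is a subword of this word. So any configuration is reached with at most $mk$ moves and $mk$ switchings. At most $k$ further moves bring the first coordinate to any prescribed site.

\subsection{Cut-off phenomenon}\label{cutoff}

It is convenient to work in continuous time. On a transitive graph, let $P$ be the transition matrix of simple random walk, $P_t:=e^{t(P-I)}$, and let $\pi$ be the uniform distribution. The total variation distance and the separation discrepancy are
\[
\fd(t):=\Vert P_t(o,\cdot)-\pi\Vert_{\mathrm{tv}},\qquad
\fs(t):=\max_x\left(1-\frac{P_t(o,x)}{\pi(x)}\right).
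\]
They do not depend on the vertex $o$. A sequence of graphs has a cut-off in separation at times $(a_k)$ if $\fs(xa_k)$ tends to $1$ for every $x\in(0,1)$ and to $0$ for every $x>1$. Cut-off in total variation is defined in the same way with $\fd$.

The lazy walk has matrix $Q:=(I+P)/2$. Since $P_t=e^{2t(Q-I)}$ and the distance to equilibrium is non-increasing,
\begin{equation}\label{lazy}
\forall\ t\geq0,\qquad \fd(t)\ \leq\ \frac14+\PP[\mathrm{Poisson}(2t)<\tmix].
\end{equation}

\subsection{Intertwining relations}\label{inter}

Let $(Z(t),\eta(t))_{t\geq0}$ be the continuous-time walk on $\Gamma_{k,m}$ started at the identity. It can be constructed as follows. The process $Z$ is a simple random walk on $\ZZ_{2k}$ with jump rate $2/3$. At the times of an independent Poisson process of rate $2/3$, called \textbf{refreshes}, a fair coin decides whether $\eta$ is multiplied on the right by $\sigma_{Z}$. Let $\cE$ be the $\sigma$-field generated by $Z$ and the refresh times.

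List in chronological order the refreshes made at the sites $i$ and $i+k$, with respective colours $\alpha$ and $\beta$. A \textbf{run} of lamp $i$ is a maximal block of consecutive entries of the same colour in this list. Let $N_i(t)$ be the number of runs begun by time $t$, and let $\gamma_i$ be the colour of the first run. Whatever its length, a run of colour $\gamma$ multiplies the lamp by a uniform element of $\{e,\gamma\}$. Thus a lamp makes progress only when $Z$ travels from one of its switches to the other.

For $\gamma\in\{\alpha,\beta\}$ and $0\leq j\leq m$, let $I_j^\gamma\subset K$ be the arc of $2j$ vertices centred at the edge $\{e,\gamma\}$. Note that
\begin{equation}\label{pole}
w\in I_j^\gamma\quad\Longleftrightarrow\quad j=m\quad\Longleftrightarrow\quad I_j^\gamma=K .
\end{equation}
Let $(R_\ell)_{\ell\geq1}$ be the Markov chain on $\{1,\dots,m\}$ started at $R_1=1$, absorbed at $m$, and with
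\begin{equation}\label{R}
\forall\ 1\leq j<m,\qquad \PP[R_{\ell+1}=j\pm1\,\vert\,R_\ell=j]=\frac{j\pm1}{2j}.
\end{equation}
This is the discrete Bessel process of dimension $3$, familiar from the duality theory of Diaconis and Fill \cite{DF}.

\begin{deff}\label{dual}
Take independent copies $R^{(0)},\dots,R^{(k-1)}$ of $R$, independent of $\cE$. Put $B_i(t):=\{e\}$ if $N_i(t)=0$. Otherwise put $B_i(t):=I^{\gamma_i}_j$ with $j=R^{(i)}_{N_i(t)}$. The dual process is the box $B(t):=\prod_iB_i(t)$, and its covering time is
\[
\tau:=\inf\{t\geq0\,:\,B(t)=K^k\}.
\]
\end{deff}

We shall see in Proposition~\ref{sharp} that, given $\cE$, the law of $\eta(t)$ is the average of the uniform law on $B(t)$. By \eqref{pole}, the configuration $(w,\dots,w)$ is not covered before time $\tau$. It plays the part of the opposite pole in \cite{ACM}.

\subsection{Outline of the paper and main result}

In Section~2 we prove the intertwining relation and estimate the numbers of runs. In Section~3 we obtain the cut-offs on $\Gamma_{k,m}$, see Theorem~\ref{cut}, and the resulting lower bound on $\tmix$. Section~4 contains the upper bound for graphs of polynomial volume, see Theorem~\ref{upper}.

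To state the conclusion, define for $\Delta\geq3$ and $A\geq2$
\[
\kappa(\Delta,A):=\lim_{D_0\to\infty}\ \sup\ \frac{\tmix}{\Delta D^2},
\]
where the supremum is over the finite connected vertex-transitive graphs of degree $\Delta$ with $D\geq D_0$ and $n\leq D^A$.

\begin{theo}\label{main}
There are absolute constants $k_0$ and $A_0$ such that the following holds for every $\Delta\geq3$.
\begin{itemize}
\item[(1)] For all $k\geq k_0$, the Cayley graph $\Gamma^\Delta_{k,3}$, of degree $\Delta$ and diameter $D\geq3k$, satisfies
\[
\tmix\ \geq\ \frac1{100}\,\Delta D^2\ln D .
\]
In particular \eqref{question} is false, even if $C$ may depend on $\Delta$.
\item[(2)] For all $A\geq A_0$,
\[
\frac{\ln A}{100}\ \leq\ \kappa(\Delta,A)\ \leq\ 2+\ln(A+1).
\]
\item[(3)] For every function $f$ tending to infinity at infinity, there is a sequence of Cayley graphs of degree $\Delta$ with $n\leq D^{f(D)}$ and $\tmix/(\Delta D^2)\to\infty$.
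\end{itemize}
\end{theo}

We do not determine the largest possible mixing time when the volume is unrestricted. In bounded degree it lies between the orders $D^2\ln D$ and $D^3$. In view of item (2), we conjecture that the first one is correct.

\section{Preliminary results}

We begin with a single lamp. Let $\nu_\ell^\gamma$ be its law after $\ell$ runs, the first of which has colour $\gamma$, so that $\nu_0^\gamma=\delta_e$. Let $\Lambda^\gamma(j,\cdot)$ be the uniform law on $I_j^\gamma$, and put
\[
\theta:=\cos(\pi/m)\in[1/2,1),\qquad q_0:=1,\qquad q_\ell:=\PP[R_\ell<m]\quad(\ell\geq1).
\]

\begin{pro}\label{lamp}
For all $\ell\geq1$ we have $\nu^\gamma_\ell=\EE[\Lambda^\gamma(R_\ell,\cdot)]$. For all $\ell\geq0$,
\begin{equation}\label{min}
\min_{x\in K}\,2m\,\nu_\ell^\gamma(x)=2m\,\nu_\ell^\gamma(w)=1-q_\ell
\qquad\hbox{and}\qquad q_\ell\geq\theta^\ell .
\end{equation}
If moreover $\theta^\ell\leq1/4$, then
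\begin{equation}\label{max}
q_\ell\ \leq\ \max_{x\in K}\vert2m\,\nu^\gamma_\ell(x)-1\vert\ \leq\ 8\theta^\ell .
\end{equation}
\end{pro}

\begin{proof}
We omit $\gamma$ from the notation. Run number $\ell+1$ acts on measures by the operator $\Pi$ which averages over the edges of its colour. This colour is $\gamma$ exactly when $\ell$ is even. For $1\leq j<m$, the two edges leaving $I_j$ have colour $\gamma$ exactly when $j$ is even. So when $j$ and $\ell$ have the same parity, $\Pi$ pairs the vertices of $I_{j-1}$ among themselves, and pairs each end of $I_j$ with its outer neighbour. Hence $\Pi\un_{I_j}=\frac12(\un_{I_{j-1}}+\un_{I_{j+1}})$, that is,
\[
\Lambda(j,\cdot)\Pi=\frac{j-1}{2j}\Lambda(j-1,\cdot)+\frac{j+1}{2j}\Lambda(j+1,\cdot),
\]
the first term being absent for $j=1$. Also $\Lambda(m,\cdot)\Pi=\Lambda(m,\cdot)$. Since $\nu_1=\Lambda(1,\cdot)$ and $R_\ell$ has the parity of $\ell$ before absorption, the first assertion follows by induction. With \eqref{pole} it gives the equalities in \eqref{min}. The case $\ell=0$ is trivial.

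The function $h(j):=\sin(\pi j/m)/(j\sin(\pi/m))$ satisfies $h\leq1$, $h(1)=1$ and $h(m)=0$. By \eqref{R} it is an eigenfunction of the chain $R$ for the eigenvalue $\theta$. Thus $q_\ell\geq\EE[h(R_\ell)]=\theta^{\ell-1}\geq\theta^\ell$ for $\ell\geq1$.

It remains to prove the second inequality of \eqref{max}. After each run, the lamp is uniform on the edge used by this run. These edges perform a simple random walk on the cycle formed by the $2m$ edges of $K$. Therefore, for some integer $y$ depending on $x$ and having the parity of $\ell-1$,
\[
2m\,\nu_\ell(x)=\frac12\sum_{a=0}^{2m-1}\cos(\pi a/m)^{\ell-1}\cos(\pi ay/m).
\]
The indices $a=0$ and $a=m$ together contribute $1$. For $1\leq a\leq m/2$ we have $0\leq\cos(\pi a/m)\leq\theta^a$, by the addition formula. If $\theta^\ell\leq1/4$, then $\theta^{\ell-1}\leq1/2$, and the other indices contribute in absolute value at most
\[
2\sum_{a\geq1}\theta^{a(\ell-1)}\ \leq\ 4\theta^{\ell-1}\ \leq\ 8\theta^\ell .
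\]
\end{proof}

Let $\fs_Z$ be the separation discrepancy of the walk $Z$ alone. It is classical that $\fs_Z(u)\to0$ when $u/k^2\to\infty$.

\begin{pro}\label{sharp}
Given $\cE$, the lamps $\eta_i(t)$ are independent with laws $\nu^{\gamma_i}_{N_i(t)}$, and the law of $\eta(t)$ is the conditional expectation of the uniform law on $B(t)$. On $\Gamma_{k,m}$ we have
\begin{equation}\label{exact}
\fs(t)=1-2k\min_{z\in\ZZ_{2k}}\PP[Z(t)=z,\ \tau\leq t].
\end{equation}
Consequently, for $0\leq u\leq t$,
\begin{equation}\label{sandwich}
\PP[\tau>t]\ \leq\ \fs(t)\ \leq\ \PP[\tau>t-u]+\fs_Z(u).
\end{equation}
\end{pro}

\begin{proof}
Given $\cE$, different lamps use different coins. The first assertion then follows from Proposition~\ref{lamp}. Note also that
\begin{equation}\label{prod}
\PP[\tau\leq t\,\vert\,\cE]=\prod_{i=0}^{k-1}\big(1-q_{N_i(t)}\big).
\end{equation}
By \eqref{min}, $(2m)^k\,\PP[\eta(t)=\eta\,\vert\,\cE]$ is at least this product for every $\eta$, with equality for $\eta=(w,\dots,w)$. This minimiser is not random. Multiplying by $\un_{\{Z(t)=z\}}$ and taking expectations, we get \eqref{exact}.

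For the first inequality of \eqref{sandwich}, bound the minimum over $z$ by the average. For the second one, the Markov property of $Z$ at time $t-u$ gives
\[
2k\,\PP[Z(t)=z,\ \tau\leq t-u]\ \geq\ \PP[\tau\leq t-u]\,(1-\fs_Z(u)).
\]
\end{proof}

We now count the runs. Their law does not depend on $m$. The mean time needed by $Z$ to reach the site opposite to its starting point is
\[
\mu:=\frac{3k^2}{2}.
\]

\begin{pro}\label{runs}
Fix $a>0$ and $\delta\in(0,1)$. Let $\ell=\ell_k\geq a\ln k$ be real numbers and put $t:=\mu\ell$. Then, as $k\to\infty$,
\[
\max_i\,\PP[N_i(t)>(1+\delta)\ell]\to0
\qquad\hbox{and}\qquad
\PP\big[\min_iN_i(t)<(1-\delta)\ell\big]\to0 .
\]
\end{pro}

\begin{proof}
For $0\leq z<k$, let $T_0^z$ be the hitting time of $\{z,z+k\}$ by $Z$. Let $T^z_{r+1}$ be the first time after $T_r^z$ at which $Z$ is at $Z(T_r^z)+k$. We call the intervals $[T_r^z,T_{r+1}^z)$, $r\geq0$, the $z$-rounds. Their lengths are independent and identically distributed, with mean $\mu$. All mean hitting times of $Z$ are at most $\mu$. So $\EE[T_0^z]\leq\mu$, and by the Markov property the length of a round has second moment at most $2\mu^2$. The inequalities of Markov and Chebyshev give
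\begin{equation}\label{lln}
\frac{T_r^z}{r\mu}\to1\quad\hbox{in probability as $r\to\infty$, uniformly in $k$ and $z$.}
\end{equation}

During an $i$-round only one switch of lamp $i$ is visited, so at most one run of this lamp begins. None begins before $T^i_0$. Hence $N_i(t)\leq r$ on $\{T_r^i>t\}$. The first assertion follows from \eqref{lln} with $r=\lfloor(1+\delta)\ell\rfloor$.

For the second one, we compare each lamp with one of a bounded number of reference sites. Fix $\varepsilon\in(0,1/4)$ so small that
\begin{equation}\label{eps}
2\,(2\varepsilon)^{\delta/4}\leq e^{-2/a},
\end{equation}
and put $r:=\lceil(1-\delta/2)\ell\rceil$, so that $r\leq\ell$ for large $k$. The reference sites are the multiples of $\lceil\varepsilon k\rceil$ in $[0,k)$. There are at most $1+1/\varepsilon$ of them. By \eqref{lln}, with probability tending to one, $T_r^z\leq t$ for all of them.

Write a given lamp index as $i=z+j$, with $z$ a reference site and $0\leq j<\varepsilon k$. Say that a $z$-round starting from $y\in\{z,z+k\}$ \emph{fails} if it contains no refresh at $y+j$. The displacement during a round is a simple random walk stopped at $\pm k$. It misses $j$ with probability $j/(k+j)\leq\varepsilon$. Suppose it reaches $j$, and let $p$ be the probability that it then moves to distance $b:=\lfloor k/2\rfloor$ from $j$ before a refresh occurs at $j$. Jumps and refreshes have the same rate, so
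\[
p=\frac12\left(\frac1b+\Big(1-\frac1b\Big)p\right),\qquad\hbox{that is,}\qquad p=\frac1{b+1}.
\]
The round cannot end before this distance is reached. For large $k$, each round therefore fails with probability at most $2\varepsilon$, and the rounds fail independently by the strong Markov property. Let $F_i$ be the number of failures among the first $r$ rounds. By a union bound over the set of failed rounds and by \eqref{eps},
\[
\PP[F_i\geq\delta\ell/4]\ \leq\ 2^\ell(2\varepsilon)^{\delta\ell/4}\ \leq\ e^{-2\ell/a}\ \leq\ k^{-2}.
\]
So with probability tending to one, $F_i<\delta\ell/4$ for all $i$.

Choose one refresh of lamp $i$ at the site $y+j$ in each of the first $r$ rounds that does not fail. Their colours form an alternating word of length $r$ from which $F_i$ letters have been deleted. Deleting a letter destroys at most two runs, and inserting letters cannot decrease the number of runs. Thus on $\{T_r^z\leq t\}\cap\{F_i<\delta\ell/4\}$ we have $N_i(t)\geq r-2F_i\geq(1-\delta)\ell$.
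\end{proof}

\section{Application to cut-off for dihedral lamplighters}

In this section $k$ tends to infinity and $m=m_k\geq3$ is an arbitrary sequence. Put
\[
t_k:=\frac{\mu\ln k}{\vert\ln\theta\vert}=\frac{3k^2\ln k}{2\,\vert\ln\cos(\pi/m)\vert}.
\]
Since $\theta\geq1/2$, we have $t_k/k^2\to\infty$.

\begin{theo}\label{cut}
The ratio $\tau/t_k$ converges to $1$ in probability. The walks on $\Gamma_{k,m}$ have a cut-off in separation at times $(t_k)$ and a cut-off in total variation at times $(t_k/2)$, in the sense of Section~\ref{cutoff}.
\end{theo}

\begin{proof}
Fix $x>0$ and $\delta\in(0,1)$. Let $t:=xt_k$ and $\ell:=t/\mu$, so that $\theta^\ell=k^{-x}$ and $\ell\geq x\ln k/\ln2$. Define the $\cE$-measurable random variables
\[
S:=\sum_{i}q_{N_i(t)},\qquad
M:=\max_i\,\max_{y\in K}\big\vert2m\,\nu^{\gamma_i}_{N_i(t)}(y)-1\big\vert .
\]
By Proposition~\ref{runs} and Markov's inequality, with probability tending to one, at least half of the lamps satisfy $N_i(t)\leq(1+\delta)\ell$ and all of them satisfy $N_i(t)\geq(1-\delta)\ell$. By Proposition~\ref{lamp}, with probability tending to one,
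\begin{equation}\label{SM}
S\geq\frac12\,k^{1-(1+\delta)x}\qquad\hbox{and}\qquad M\leq8\,k^{-(1-\delta)x}.
\end{equation}
In each case below, $\delta$ is chosen small enough in terms of $x$.

\begin{itemize}
\item \emph{Separation.} By \eqref{prod},
\[
1-kM\ \leq\ \PP[\tau\leq t\,\vert\,\cE]\ \leq\ e^{-S}.
\]
By \eqref{SM}, $S\to\infty$ in probability if $x<1$, and $kM\to0$ in probability if $x>1$. So $\tau/t_k\to1$ in probability. The cut-off follows from \eqref{sandwich}, where for $x>1$ we take $u=(x-1)t_k/2$.

\item \emph{Total variation, $x<1/2$.} Let $Y$ be the number of lamps equal to $w$. Under $\pi$ it has mean $k/(2m)$ and variance at most $k/(2m)$. For the walk at time $t$, given $\cE$, it is a sum of independent Bernoulli variables with means $(1-q_{N_i(t)})/(2m)$. Its mean is thus smaller by $S/(2m)$, and $S/\sqrt k\to\infty$ in probability by \eqref{SM}. When $m$ is bounded, Chebyshev's inequality gives $\fd(t)\to1$.

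For general $m$ we use another statistic. Let $\vert y\vert$ be the distance from $e$ to $y$ in $K$, and $\varphi(y):=\cos(\pi\vert y\vert/m)$. Summing cosines over an arc, we find, with $h$ as in the proof of Proposition~\ref{lamp},
\[
\Lambda^\gamma(j,\cdot)[\varphi]=\frac1{2j}\sum_{a=-j+1}^{j}\cos(\pi a/m)=\frac{1+\theta}{2}\,h(j).
\]
Hence $\nu^\gamma_N[\varphi]=\frac{1+\theta}2\theta^{N-1}\geq\theta^N$ for $N\geq1$, and $\nu_0^\gamma[\varphi]=1$. Given $\cE$, the sum $Y':=\sum_i\varphi(\eta_i(t))$ has variance at most $k$ and mean at least $\sum_i\theta^{N_i(t)}$. As in \eqref{SM}, this mean is at least $\frac12k^{1-(1+\delta)x}$ with probability tending to one. Under $\pi$, $Y'$ has mean $0$ and variance at most $k$. If $(1+\delta)x<1/2$, the event $\{Y'\geq\frac14k^{1-(1+\delta)x}\}$ has probability tending to $1$ for the walk and to $0$ under $\pi$. Thus $\fd(t)\to1$.

\item \emph{Total variation, $x>1/2$.} Given $\cE$, the law of $\eta(t)$ is a product measure. Its $\chi^2$-divergence from the uniform law is at most $(1+M^2)^k-1$, which tends to $0$ in probability by \eqref{SM}. Since $Z(t)$ is $\cE$-measurable,
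\[
\fd(t)\ \leq\ \fs_Z(t)+\EE\Big[\min\Big(1,\sqrt{(1+M^2)^k-1}\Big)\Big]\ \longrightarrow\ 0 .
\]
\end{itemize}
\end{proof}

\begin{cor}\label{lower}
There is $k_1$ such that for all $k\geq k_1$, $m\geq3$ and $\Delta\geq3$, the graph $\Gamma^\Delta_{k,m}$ satisfies
\[
\tmix\ \geq\ \frac1{70}\,\Delta D^2\ln k .
\]
\end{cor}

\begin{proof}
It is enough to prove the bound for large $k$ along arbitrary sequences $m=m_k$ and $\Delta=\Delta_k$. The continuous-time walk on $\Gamma^\Delta_{k,m}$ projects onto the walk on $\Gamma_{k,m}$, run at speed $3/\Delta$. By Theorem~\ref{cut}, on $\Gamma^\Delta_{k,m}$ we have $\fd(x\Delta t_k/3)\to1$ for every $x<1/2$. By \eqref{lazy} and the concentration of the Poisson distribution,
\[
\tmix\geq(1-o(1))\,\Delta t_k/3 .
\]
The function $s\mapsto\vert\ln\cos s\vert/s^2$ is increasing on $(0,\pi/2)$, so $\vert\ln\theta\vert\leq9\ln2/m^2$ and $t_k\geq k^2m^2\ln k/(6\ln2)$. By \eqref{diam}, $D\leq 7mk/3+1$. Therefore
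\[
\tmix\geq(1-o(1))\,\frac{\Delta D^2\ln k}{98\ln2},
\]
and $98\ln2<68$.
\end{proof}

\begin{rem}
If one allows $m=2$, then $\alpha$ and $\beta$ commute and $\Gamma_{k,2}$ is the usual lamplighter graph over $\ZZ_{2k}$. Each dual arc covers $K$ after exactly two runs, and $\tmix$ is of order $k^2$. For $m\geq3$ the number of runs needed has an exponential tail, and the slowest of the $k$ arcs produces the logarithm.

All our groups are solvable of derived length at most $3$. They are $2$-groups when $k$ and $m$ are powers of $2$ and $\Delta=3$. So \eqref{question} also fails among nilpotent groups, when the class is not bounded.
\end{rem}

\section{Upper bound for graphs of polynomial volume}

Let $(\Gamma_j)$ be a sequence of finite connected vertex-transitive graphs of fixed degree $\Delta$, with diameters $D_j\to\infty$ and with $n_j\leq D_j^A$ vertices. Let $\pi_j$ be the uniform distribution on $\Gamma_j$, and let $\rho_j$ be the graph distance divided by $D_j$. We use two published results on such a sequence.

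\begin{itemize}
\item[(a)] \textbf{Moderate growth} \cite{TT}. There are $c,b>0$, independent of $j$, such that the closed $\rho_j$-balls of radius $\varepsilon\in(0,1]$ have $\pi_j$-measure at least $c\,\varepsilon^b$.
\item[(b)] \textbf{Scaling limit} \cite{BFT}. Along a subsequence, $(\Gamma_j,\rho_j)$ converges in the Gromov--Hausdorff sense to a torus $(\TT,\rho)$ of dimension $d<A+1$ with an invariant Finsler metric. In other words, $\TT$ is the quotient of a $d$-dimensional normed space by a lattice.
\end{itemize}

Define the rescaled heat kernel, its diagonal value and the decay rate of this value by
\[
p_j(t,x,y):=n_jP_{t\Delta D_j^2}(x,y),\qquad u_j(t):=p_j(t,x,x),\qquad\lambda_j(t):=-\frac{u_j'(t)}{u_j(t)}.
\]
By transitivity $u_j$ does not depend on $x$. By the spectral theorem it is non-increasing, log-convex and at least $1$.

\begin{pro}\label{limit}
Along a subsequence, $u_j(t)$ converges to $p(t,0)$ for every $t>0$, where $p(t,\cdot)$ is the density at time $t$, with respect to the Haar probability, of a non-degenerate centred Brownian motion on $\TT$. Writing $u(t):=p(t,0)$ and $\lambda:=-u'/u$, we have
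\begin{equation}\label{local}
\forall\ t>0,\ \forall\ x\in\TT,\qquad 1-\frac{p(t,x)}{u(t)}\ \leq\ \lambda(t)\,\rho(0,x)^2 .
\end{equation}
\end{pro}

\begin{proof}
We divide the argument into four steps.
\begin{itemize}
\item \emph{A gradient bound.} The functions $F(x):=p_j(t/2,x,\cdot)/\sqrt{u_j(t)}$ are unit vectors of $L^2(\pi_j)$, and
\[
\tfrac12\Vert F(x)-F(y)\Vert^2=1-p_j(t,x,y)/u_j(t).
\]
By the heat equation, the sum of this quantity over the neighbours $y$ of $x$ is $\lambda_j(t)/D_j^2$. The triangle inequality along a geodesic gives, for all $x$ and $y$,
\begin{equation}\label{localj}
1-\frac{p_j(t,x,y)}{u_j(t)}\ \leq\ \lambda_j(t)\,\rho_j(x,y)^2 .
\end{equation}

\item \emph{Compactness.} By \eqref{localj}, $p_j(t,x,\cdot)\geq u_j(t)/2$ on the ball of radius $\min(1,(2\lambda_j(t))^{-1/2})$ around $x$. This function has integral $1$. By (a), either $u_j(t)\leq2/c$ or $\lambda_j(t)\geq\frac12(c\,u_j(t)/2)^{2/b}$. Hence the derivative of $u_j^{-2/b}$ is bounded below by a positive constant as long as $u_j>2/c$. It follows that $u_j(t)\leq C(1+t^{-b/2})$, with $C$ independent of $j$. By log-convexity, $\lambda_j(t)\leq(2/t)\ln u_j(t/2)$ is bounded in $j$ as well. The Cauchy--Schwarz inequality gives
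\[
\vert p_j(t,x,y)-p_j(t,x',y)\vert\leq u_j(t)\sqrt{2\lambda_j(t)}\,\rho_j(x,x'),
\]
and $\vert\partial_tp_j(t,x,y)\vert\leq\vert u'_j(t)\vert$.

Pass to a subsequence as in (b), and embed all the spaces isometrically in one compact space where they converge in the Hausdorff sense. After a further extraction, $\pi_j$ converges weakly to a probability $\pi$ on $\TT$. By the Arzel\`a--Ascoli theorem we may also assume that $p_j$ converges, locally uniformly in $t>0$, to a continuous function $p(t,x,y)$ on $(0,\infty)\times\TT^2$. Symmetry, total mass one and the Chapman--Kolmogorov equations pass to the limit.

\item \emph{Invariance by translations.} Let $x,y\in\TT$ be the limits of vertices $x_j,y_j$, and take automorphisms of $\Gamma_j$ sending $x_j$ to $y_j$. A subsequence of them converges to an isometry of $\TT$ which sends $x$ to $y$ and preserves $\pi$ and $p$. So the closed group $G$ of isometries preserving $\pi$ and $p$ acts transitively.

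Every isometry of $\TT$ lifts to an isometry of the normed space, which is affine by the Mazur--Ulam theorem. Its linear part preserves the norm and the lattice, so it belongs to a finite group. The translations in $G$ therefore form a closed subgroup of $\TT$ with finitely many orbits. As $\TT$ is connected, $G$ contains all translations. Thus $\pi$ is the Haar probability, and $p(t,x,y)=p(t,y-x)$ defines a symmetric convolution semigroup.

\item \emph{Absence of jumps.} We use the classical exponential perturbation method of Davies. If $g$ is $1$-Lipschitz for $\rho_j$ and $a>0$, the symmetric part of $e^{-ag}(P-I)e^{ag}$ is bounded above by $\cosh(a/D_j)-1$. Taking $g=\rho_j(U,\cdot)$, we get for all $U,V\subset\Gamma_j$,
\[
\iint_{U\times V}p_j(t,\cdot,\cdot)\,d\pi_j\,d\pi_j\leq\exp\Big(-a\rho_j(U,V)+t\Delta D_j^2\big(\cosh(a/D_j)-1\big)\Big).
\]
Fix $\varepsilon>0$. By (b), $\Gamma_j$ is covered by a bounded number of sets of diameter at most $\varepsilon/4$. Apply the last inequality, with $a=\varepsilon/(2\Delta t)$, to the pairs of these sets at distance at least $\varepsilon/2$. Letting $j\to\infty$, we obtain
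\[
\int_{\{\rho(0,x)>\varepsilon\}}p(t,x)\,\pi(dx)\ \leq\ C_\varepsilon\exp\Big(-\frac{\varepsilon^2}{8\Delta t}\Big),
\]
which is $o(t)$ as $t\to0$. So the semigroup is weakly continuous and its L\'evy measure vanishes. By the L\'evy--Khintchine formula on $\TT$, it is that of a Brownian motion. There is no drift by symmetry, and the covariance is non-degenerate because there is a density.
\end{itemize}
In particular $u$ is smooth. The convex functions $u_j$ converge to $u$, so their derivatives converge too, and \eqref{local} follows from \eqref{localj}.
\end{proof}

Inequality \eqref{local} says nothing beyond the distance $\lambda(t)^{-1/2}$. On a torus it can be propagated to all distances, which gives the following result.

\begin{theo}\label{upper}
For every sequence $(\Gamma_j)$ as above,
\[
\limsup_{j\to\infty}\frac{\tmix(\Gamma_j)}{\Delta D_j^2}\ \leq\ 2+\ln(A+1).
\]
\end{theo}

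\begin{proof}
Pass to a subsequence realising the upper limit, then to a further subsequence as in Proposition~\ref{limit}. After a linear change of coordinates, $\TT=\RR^d/L$ for a lattice $L$, and
\begin{equation}\label{theta}
p(t,x)=C\,t^{-d/2}\,\Theta(x),\qquad\Theta(x):=\sum_{v\in L}e^{-\vert x+v\vert^2/t},
\end{equation}
with $C$ independent of $t$ and $x$. We claim that
\begin{equation}\label{doubling}
\Theta(x)^4\leq\Theta(2x)\,\Theta(0)^3 .
\end{equation}
This is a case of the inequality of \cite{RS}, and we recall their argument. For a coset $\omega\in L/2L$, put $a_\omega(x):=\sum_{v\in\omega}e^{-\vert x+v\vert^2/(2t)}$. The map $(v,v')\mapsto(v+v',v-v')$ is a bijection from $L^2$ onto the set of pairs lying in a common coset. The parallelogram identity then gives
\[
\Theta(x)\Theta(y)=\sum_\omega a_\omega(x+y)\,a_\omega(x-y).
\]
Use this formula with the pairs $(x,x)$, $(2x,0)$ and $(0,0)$. By the Cauchy--Schwarz inequality,
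\[
\Theta(x)^4\leq\sum_\omega a_\omega(2x)^2\sum_\omega a_\omega(0)^2=\Theta(2x)\,\Theta(0)^3,
\]
which is \eqref{doubling}.

The torus $(\TT,\rho)$ has diameter $1$. So for every integer $r\geq0$, any $x\in\TT$ can be written as $2^ry$ with $\rho(0,y)\leq2^{-r}$. By \eqref{doubling} and \eqref{local}, for large $r$,
\[
\frac{p(t,x)}{u(t)}\ \geq\ \left(\frac{p(t,y)}{u(t)}\right)^{4^r}\ \geq\ \big(1-4^{-r}\lambda(t)\big)^{4^r}.
\]
Letting $r\to\infty$, we get $p(t,x)\geq u(t)e^{-\lambda(t)}$ for all $x$. Integration over $\TT$ yields the differential inequality
\[
\ln u(t)\ \leq\ \lambda(t)\ =\ -(\ln u)'(t).
\]
By \eqref{theta}, $t^{d/2}u(t)$ is non-decreasing, so $\ln u(1)\leq\lambda(1)\leq d/2$. Hence
\[
\forall\ t\geq1,\qquad\ln u(t)\leq\frac d2\,e^{1-t}.
\]
For $t:=2+\ln(A+1)$ this gives $u(t)\leq e^{1/(2e)}<5/4$. So $u_j(t)<5/4$ for large $j$.

It remains to return to the lazy walk. The eigenvalues $\xi$ of $I-P$ lie in $[0,2]$, and $(1-\xi/2)^{2N}\leq e^{-N\xi}$. With $N:=\lceil t\Delta D_j^2\rceil$, we obtain
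\[
4\,\Vert Q^N(o,\cdot)-\pi_j\Vert_{\mathrm{tv}}^2\ \leq\ n_jQ^{2N}(o,o)-1\ \leq\ u_j(t)-1\ <\ \frac14 .
\]
Thus $\tmix(\Gamma_j)\leq N$ for large $j$.
\end{proof}

We can now conclude.

\begin{proof}[Proof of Theorem \ref{main}]
For $m=3$, \eqref{diam} gives $3k\leq D\leq7k+1$. So $\ln k/70\geq\ln D/100$ for large $k$, and item (1) follows from Corollary~\ref{lower}.

The upper bound of item (2) is Theorem~\ref{upper}. For the lower bound, note that $\Gamma^\Delta_{k,m}$ has $n=2k(\Delta-2)(2m)^k$ vertices and diameter $D\geq mk$. For fixed $k$ and $\Delta$, we thus have $n\leq D^{k+1}$ when $m$ is large. Take $k=\lfloor A\rfloor-1$ and let $m\to\infty$. If $A_0$ is large enough, Corollary~\ref{lower} gives $\kappa(\Delta,A)\geq\ln k/70\geq\ln A/100$.

For item (3), choose $m_k$ so large that the graph $\Gamma^\Delta_{k,m_k}$ satisfies both $n\leq D^{k+1}$ and $f(D)\geq k+1$. Then apply Corollary~\ref{lower} and let $k\to\infty$.
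\end{proof}

\end{document}
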